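\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\begin{document}

\title{Polynomial bijections on large subrings of the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak form of the $abc$-conjecture, of which proofs have recently been announced, yields a polynomial $f(x,y) \in \Z[x,y]$ that is a bijection $R \times R \to R$, where $R$ is a subring of $\Q$ in which all primes outside a set of arbitrarily small density are invertible. Without any hypothesis, some subring $R$ of $\Q$ has a polynomial bijection $R \times R \times R \to R$.
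\end{abstract}

\maketitle

\section{Introduction}

Cantor's polynomial $\frac12(x+y)(x+y+1)+y$ is a bijection $\N \times \N \to \N$. Can a polynomial do the same for a ring of characteristic $0$? Over $\Q$, Friedman asked only for an injection (see \cite[Remarque~10]{Cor}). Poonen \cite{Poo10} deduced from the Bombieri--Lang conjecture that there is one, and Pasten \cite{Pas} proved an unconditional analogue in which the affine line is replaced by an affine curve of genus $1$. But the Bombieri--Lang conjecture also forbids a polynomial \emph{bijection} $\Q \times \Q \to \Q$, as Bresciani \cite[Theorem~C]{Bre} showed by carrying out a plan of Tao \cite{Tao}. The recently announced proof of that conjecture \cite{OAIb} would therefore settle both questions over $\Q$.

We show that the answer for bijections is reversed if a small proportion of the primes is left uninverted.

\begin{theorem}
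\label{T:two}
Suppose that there is a constant $K \ge 1$ such that $c \le \rad(abc)^K$ for all coprime positive integers with $a+b=c$. Let $d \ge 4K$ be a prime. Then there exist a subring $R$ of $\Q$ in which every odd prime $p \not\equiv 1 \pmod d$ is invertible, and a polynomial $f(x,y) \in \Z[x,y]$ inducing a bijection $R \times R \to R$.
\end{theorem}

With one more variable, no hypothesis is needed.

\begin{theorem}
\label{T:three}
There exist a subring $R$ of $\Q$ and a polynomial in $\Z[x_1,x_2,y]$ inducing a bijection $R \times R \times R \to R$.
\end{theorem}

\begin{remark}
The hypothesis of Theorem~\ref{T:two} is a weak consequence of the $abc$-conjecture. In December 2026, proofs of that conjecture were announced by Alp\"oge and a collaborator, and by OpenAI \cite{OAIa,OAIb}. Either would make Theorem~\ref{T:two} unconditional. We have not verified those proofs, so we keep the hypothesis in the statement. Theorem~\ref{T:three} is independent of them.
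\end{remark}

\begin{remark}
We know of no earlier example of a domain $R$ of characteristic $0$ with a polynomial bijection $R^r \to R^s$ for some $r>s$. In characteristic $p$ there are examples coming from inseparability: if $k=\F_p(t)$, then $\sum_{i=0}^{p-1} t^i x_i^p$ is a bijection from the $p$-fold product of $k$ to $k$ (compare \cite{Cor,Poo10}).
\end{remark}

\begin{remark}
For the ring in Theorem~\ref{T:two}, iterating $f$ gives polynomial bijections $R^r \to R^s$ for all $r \ge s \ge 1$. There are none for $r<s$, since $R^s$ is Zariski dense in $\Aff^s$.
\end{remark}

\begin{remark}
The primes that are not invertible in that ring have upper density at most $1/(d-1)$. We do not know whether they can have density $0$. Our method says nothing about $R=\Z$.
\end{remark}

\begin{remark}
Our polynomials are far from injective over $\Q$. The one in Theorem~\ref{T:two} has the form $x+u^n$, with $u$ a variable multiple of a fixed polynomial $g(x)$, and each of its fibers has infinitely many rational points. The ring $R$ is built so as to contain exactly one point of the fiber above each $t \in R$. For most $x \in R$, divisibility by $g(x)$ forces $u$ to have much larger height than $x$, and this gives injectivity. To reach a missing value $t$, we choose an integer $w$ and invert $g(t-w^n)$. The main task is to show that $w$ can be chosen so that $t-w^n$ is the only new $x$ that escapes the height inequality.
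\end{remark}

\begin{remark}
The idea of choosing the inverted primes so that prescribed rational points become integral while others do not comes from work on Hilbert's tenth problem over large subrings of $\Q$: see \cite{Poo03} and \cite{EMPS}. The removal of finitely many failures of injectivity by a substitution, in Lemma~\ref{L:start}, is modeled on the last step of \cite{Poo10}. Lemma~\ref{L:Thue} is an instance of the Thue--Siegel principle that one very good approximation bounds all the others (see \cite{Bom}).
\end{remark}

\section{Proof of Theorem~\ref{T:two}}

For a set $S$ of primes, let $R_S=\Z[S^{-1}]$. Let $H$ be the usual height on $\Q$ or on $\PP^r(\Q)$, and let $h=\log H$. There are $O(B^2)$ rational numbers with $H \le B$. Let $\omega(q)$ be the number of distinct prime factors of $q$. A congruence between rational numbers modulo a power of $p$ is meant in $\Z_p$. A \defi{collision} of a function is a pair of distinct points at which it takes the same value.

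The first two lemmas are unconditional, and serve for both theorems.

\begin{lemma}
\label{L:limit}
Let $f \in \Z[x_1,\ldots,x_r]$. Let $\mathcal S$ be a collection of sets of primes such that $f$ is injective on $R_S^r$ for each $S \in \mathcal S$. Suppose that for each $S \in \mathcal S$ and $t \in R_S$, there exists $S' \in \mathcal S$ with $S \subseteq S'$ and $t \in f(R_{S'}^r)$. Then each $S_0 \in \mathcal S$ is contained in a set $S$ for which $f \colon R_S^r \to R_S$ is a bijection.
\end{lemma}

\begin{proof}
Let $t_1,t_2,\ldots$ be a sequence in which each rational number appears infinitely often. If $t_i \in R_{S_{i-1}}$, choose $S_i \in \mathcal S$ containing $S_{i-1}$ with $t_i \in f(R_{S_i}^r)$. Otherwise let $S_i=S_{i-1}$. Take $S=\bigcup S_i$.
\end{proof}

\begin{lemma}
\label{L:interpolation}
Let $k$ be a number field with ring of integers $\OO$. Let $\Theta \subset \OO$ be a finite set in which no two distinct elements differ by a rational number. Let $\gamma \ge 1$. Then there is an integer $M=M(k,\Theta,\gamma)$ such that for each $N$ there is a dense open subset $\mathcal U_N \subset \Aff^N_\Q$ with the following property. Let $c \in \mathcal U_N \cap \Z^N$, and let $Y$ be sufficiently large in terms of $c$. Suppose that $z,z' \in \Q$ satisfy $H(z),H(z') \le Y^\gamma$ and
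\[
	z \equiv c_{j_i}+\theta_i, \qquad z' \equiv c_{j'_i}+\theta'_i \pmod{\mathfrak p_i} \qquad (1 \le i \le M),
\]
where $\theta_i,\theta_i' \in \Theta$, the $j_i$ are distinct, the $j'_i$ are distinct, and the $\mathfrak p_i$ are primes of $\OO$ above distinct primes $p_i \ge Y$ at which $z$ and $z'$ are integral. Then $z=z'$.
\end{lemma}

It is important that $M$ does not depend on $N$. We shrink $\mathcal U_N$ so that its points have distinct coordinates.

\begin{proof}
Let $D=[k:\Q]$ and $\alpha_i=(c_{j_i}+\theta_i,\,c_{j'_i}+\theta'_i)$. Suppose that $P \in k[T,T']$ has degree at most $r$ in each variable and belongs to a finite set depending only on $c$. We claim that if $P$ vanishes at $\alpha_i$ for more than $2Dr\gamma$ values of $i$, then $P(z,z')=0$. Indeed, we may assume that $P$ has coefficients in $\OO$. If $b$ and $b'$ are the denominators of $z$ and $z'$, then the norm of $(bb')^rP(z,z')$ is an integer of size $O(Y^{2Dr\gamma})$. It is divisible by $p_i$ for each of these $i$, so it is $0$ if $Y$ is large.

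Fix integers $r \ge 2D\gamma$ and $M>2D\gamma\,(\#\Theta)^2+3(r+1)^2$. Suppose first that $j_i=j_i'$ for more than $2D\gamma\,(\#\Theta)^2$ values of $i$. Then more than $2D\gamma$ of these have the same pair $(\theta_i,\theta_i')=(\theta,\theta')$. The claim for $T-T'-\theta+\theta'$, which has degree $1$, gives $z-z'=\theta-\theta'$. Hence $z=z'$.

Otherwise, at least $3(r+1)^2$ of the sets $\{j_i,j_i'\}$ have two elements. Each meets at most two of the others, so we can select $(r+1)^2$ that are pairwise disjoint. Evaluate the monomials $T^aT'^{\,b}$ with $0 \le a,b \le r$ at the selected $\alpha_i$. The determinant of the resulting matrix is a polynomial in $c$. It is nonzero, because the coordinates of the selected points vary independently with $c$, and could form an $(r+1) \times (r+1)$ grid. Only finitely many such determinants can arise; choose $\mathcal U_N$ so that none of them vanishes on it. Then there are Lagrange polynomials $P_i$, of degree at most $r$ in each variable, each vanishing at all but one of the selected points, with $\sum P_i=1$. Since $(r+1)^2-1>2Dr\gamma$, the claim gives $P_i(z,z')=0$ for every $i$, a contradiction.
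\end{proof}

For the rest of this section, let $K$ and $d$ be as in Theorem~\ref{T:two}. Let $\Phi$ be the $d$th cyclotomic polynomial, and let $\Theta$ be its set of roots. If distinct $\theta,\theta' \in \Theta$ had a rational difference, then $\theta'$ would be $-\bar\theta$, which has even order. So Lemma~\ref{L:interpolation} applies to $\Theta$. Fix an odd integer $n \ge (112K)^2$, and let
\[
	L=48K, \qquad \eta=\frac{1}{1152\,nd^2}, \qquad \gamma=\frac{4nd}{\eta}, \qquad M=M(\Q(\Theta),\Theta,\gamma).
\]
Fix an integer $N \ge \max(16L,\,2ndM/\eta)$, let $A=(nNd)!$, and fix $c \in \mathcal U_N \cap (A\Z)^N$. Define
\[
	g(x)=\prod_{j=1}^N \Phi(Ax-c_j) \;\in\; 1+A\,\Z[x].
\]
This polynomial has no real zeros. Call $(x,u) \in \Q \times \Q^\times$ \defi{$C$-ordinary} if $h(x) \le h(u)/L+C$.

\begin{lemma}
\label{L:powers}
If $(x,u)$ and $(x',u')$ in $\Q \times \Q^\times$ form a collision of $x+u^n$, then
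\begin{equation}
\label{E:powers}
	h(u:u':1) \le \frac{5K}{n}\bigl(h(x)+h(x')+\log 4\bigr).
\end{equation}
For each $C$, only finitely many such collisions consist of two $C$-ordinary pairs.
\end{lemma}

\begin{proof}
We have $u \ne u'$. Write $u=ra/s$ and $u'=rb/s$ with $r,s>0$ and $\gcd(a,b)=\gcd(r,s)=1$. Let $B=\max(|a|,|b|)$ and $E=a^n-b^n \ne 0$. Let $\Delta$ be the height $H$ of $x'-x=r^nE/s^n$. Then $r^n \le \Delta$ and $s^n \le \Delta|E| \le 2\Delta B^n$. Every prime factor of $E$ divides $s$ or the numerator of $x'-x$, so $\rad(E) \le s\Delta \le (2\Delta)^2B$. Our hypothesis gives
\[
	B^n \le \rad(abE)^K \le (2\Delta)^{2K}B^{3K},
\]
so $B \le (2\Delta)^{4K/n}$. Hence $rB$ and $s$ are at most $(2\Delta)^{5K/n}$. Since $\Delta \le 2H(x)H(x')$, this proves \eqref{E:powers}. If both pairs are $C$-ordinary, then $h(x)+h(x') \le 2h(u:u':1)/L+2C$, and \eqref{E:powers} bounds all four heights.
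\end{proof}

For $x \in \Q$, let $F_j(x)$ be the numerator of $\Phi(Ax-c_j)$, which is a positive integer.

\begin{lemma}
\label{L:numerators}
The following hold, with implied constants depending only on $g$.
\begin{enumerate}
\item[(i)] Each prime factor of $F_j(x)$ equals $d$ or is $1$ modulo $d$.
\item[(ii)] The primes dividing both $F_j(x)$ and $F_{j'}(x)$ for some $j \ne j'$ are $O(1)$.
\item[(iii)] We have $H(x) \ll \rad F_j(x) \le F_j(x) \ll H(x)^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime factor $p$ of $F_j(x)$ does not divide the denominator of $Ax$, and $Ax-c_j$ is a root of $\Phi$ modulo $p$. This gives (i). It also shows that a prime as in (ii) divides the resultant of $\Phi(T-c_j)$ and $\Phi(T-c_{j'})$, which is nonzero.

For (iii), write $Ax-c_j=a/b$ in lowest terms, and let $B=\max(|a|,|b|) \asymp H(x)$. Then $F_j(x)=b^{d-1}\Phi(a/b) \ll B^{d-1}$. If $B>1$, then our hypothesis applies to $a^d-b^d=(a-b)F_j(x)$ and gives $B^d \le (2B^3\rad F_j(x))^K$. Since $d \ge 4K$, we get $\rad F_j(x) \ge B/2$.
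\end{proof}

Let $S_0$ be the set of odd primes $p \not\equiv 1 \pmod d$. Call a set of odd primes \defi{admissible} if it is the union of $S_0$ and a finite set. For a positive integer $q$, let $\nu_S(q)=\sum_{p \notin S}v_p(q)\log p$. Call $x \in R_S$ \defi{$S$-exceptional} if
\[
	\sum_{j=1}^N \nu_S(F_j(x)) \le L\,h(x).
\]
If $u$ is a nonzero element of $g(x)R_S$, then the sum on the left is at most $h(u)$. Thus
\begin{equation}
\label{E:dichotomy}
	\text{if $x \in R_S$ is not $S$-exceptional and $0 \ne u \in g(x)R_S$, then $h(x) \le h(u)/L$.}
\end{equation}

\begin{lemma}
\label{L:start}
There are integers $\ell \ge 2$ and $e \equiv 1 \pmod 4$ such that
\[
	f(x,y):=x+\bigl((2^\ell y+e)\,g(x)\bigr)^n
\]
is injective on $R_{S_0}^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:numerators}(i) and (iii), $\nu_{S_0}(F_j(x)) \ge h(x)-O(1)$ for each $j$. Since $N>L$, the $S_0$-exceptional elements have bounded height. By \eqref{E:dichotomy}, there exists $C$ such that every pair $(x,u)$ with $x \in R_{S_0}$ and $0 \ne u \in g(x)R_{S_0}$ is $C$-ordinary. By Lemma~\ref{L:powers}, there are only finitely many collisions of $x+u^n$ among these pairs. Choose $e \equiv 1 \pmod 4$ different from all the quotients $u/g(x)$ occurring in these collisions. Then choose $\ell \ge 2$ so that none of the quotients lies in $e+2^\ell\Z_2$.
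\end{proof}

Fix this $f$. We describe a point $(x,y) \in \Q^2$ also by the pair $(x,u)$, where $u=(2^\ell y+e)g(x)$. If $S$ is admissible and $(x,y) \in R_S^2$, then $u \in g(x)R_S$ and $u \equiv 1 \pmod 4$.

Now fix an admissible $S$ and an element $t \in R_S$. For $w \in \Z$, let $\xi_w=t-w^n$, and let $S_w$ consist of $S$ and the prime factors of $\prod_j F_j(\xi_w)$. Call the primes in $S_w-S$ \defi{new}.

\begin{lemma}
\label{L:key}
There exists $C>0$ such that for every $Z$ there is an arithmetic progression $W \subset \Z$ satisfying:
\begin{enumerate}
\item[(i)] For each $w \in W$, the set $S_w$ is admissible, every new prime exceeds $Z$, and $w \equiv e\,g(\xi_w) \pmod{2^\ell}$.
\item[(ii)] For all large $X$, at least a third of the $w \in W \cap [1,X]$ are such that every $S_w$-exceptional $x \ne \xi_w$ has $h(x) \le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z$ exceeds $2$ and the primes in Lemma~\ref{L:numerators}(ii).

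(i) Let $G(T)=g(t-T^n)$, a polynomial of degree $\delta=nN(d-1)$ in $1+A\,R_S[T]$. A prime $p \notin S$ is new if and only if $G(w) \equiv 0 \pmod p$. If such a prime divides $A$, then $G \equiv 1 \pmod p$. If not, then $p>\delta$, and the leading coefficient of $G$ is a unit at $p$. So for every $p \notin S$, the polynomial $G$ has at most $\delta$ roots modulo $p$, and at least one nonroot. Also, $w \mapsto e\,G(w)$ is a contraction of $\Z_2$, so it has a fixed point. Let $Q$ be the product of $2^\ell$ and the odd primes $p \le Z$ outside $S$. Let $W$ be a residue class modulo $Q$ that agrees with the fixed point modulo $2^\ell$ and with a nonroot modulo each of these $p$. Then (i) holds.

(ii) Assume that $X \ge Q^2$. New primes never divide $Q$, so for squarefree $q \le X^{1/2}$ we have
\begin{equation}
\label{E:count}
	\#\{w \in W \cap [1,X] : \text{all prime factors of $q$ are new}\} \le \frac{2\delta^{\omega(q)}}{q}\cdot\frac{X}{Q}.
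\end{equation}

Suppose that $w \in W \cap [1,X]$, and that $x$ is $S_w$-exceptional with $h(x)>C$. Let $q_j$ be the product of the new primes dividing $F_j(x)$. The $q_j$ are pairwise coprime. Call $j$ \defi{good} if $\nu_{S_w}(F_j(x)) \le h(x)/4$. At most $4L \le N/4$ indices are not good. By Lemma~\ref{L:numerators}(i), the primes of $S$ dividing $F_j(x)$ lie in the finite set $\{d\} \cup (S-S_0)$. So for good $j$, Lemma~\ref{L:numerators}(iii) gives $q_j \gg H(x)^{3/4}$. If $C$ is large in terms of $g$ and $S$, then
\begin{equation}
\label{E:good}
	H(x)^{1/2} \le q_j \le H(x)^d \qquad \text{for all good $j$.}
\end{equation}

First consider $x$ with $C<h(x) \le (\log X)/(12d)$. Let $q$ be the product of the $q_j$ for six good $j$. Then $q$ is a squarefree divisor of $F(x):=\prod_jF_j(x)$, and $H(x)^3 \le q \le X^{1/2}$. Summing \eqref{E:count} over all possible $x$ and $q$ shows that the number of $w$ for which such an $x$ exists is at most
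\[
	\frac{2X}{Q}\sum_{x \in \Q,\; h(x)>C}\frac{(1+\delta)^{\omega(F(x))}}{H(x)^3}.
\]
The divisor bound gives $(1+\delta)^{\omega(F(x))} \ll H(x)^{1/2}$, and $\sum_{x \in \Q}H(x)^{-5/2}$ converges. So we can fix $C$, independently of $Z$ and $X$, such that at most $X/(4Q)$ values of $w$ occur. Discard them.

Next, let $Y=X^\eta$, and let $\sigma(w)$ be the sum of $\log p$ over the new primes $p<Y$. For large $X$, \eqref{E:count} and Mertens' estimate give
\[
	\sum_{w \in W \cap [1,X]}\sigma(w) \le \frac{2\delta X}{Q}\sum_{p<Y}\frac{\log p}{p} \le \frac{3\delta X}{Q}\log Y.
\]
Discard the $w$ with $\sigma(w)>12\delta\log Y$; there are at most $X/(4Q)$ of these. At least a third of $W \cap [1,X]$ remains.

Finally, let $w$ be a remaining value, and let $x$ be $S_w$-exceptional with $h(x)>C$. Then $h(x)>(\log X)/(12d)$, and we must show that $x=\xi_w$. By \eqref{E:good}, $\log q_j \ge (\log X)/(24d)$ for each good $j$. So the number of good $j$ such that all prime factors of $q_j$ are less than $Y$ is at most $288\,d\delta\eta \le N/4$. Hence for at least $N/2$ indices $j'$ we can choose a new prime $p \ge Y$ dividing $F_{j'}(x)$. These primes are distinct, and each divides some $F_j(\xi_w)$. For large $X$ we have $F_j(\xi_w) \le X^{nd}$, so each $F_j(\xi_w)$ is divisible by at most $nd/\eta$ of them. Since $N/2 \ge ndM/\eta$, there are distinct primes $p_1,\ldots,p_M \ge Y$, distinct indices $j_i$, and distinct indices $j_i'$, such that $p_i$ divides both $F_{j_i}(\xi_w)$ and $F_{j'_i}(x)$. At any prime of $\Q(\Theta)$ above $p_i$, this gives congruences as in Lemma~\ref{L:interpolation} for $z=A\xi_w$ and $z'=Ax$. Moreover,
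\[
	H(x)^{3N/8} \le \prod_{j \text{ good}}q_j \le \prod_{j=1}^N F_j(\xi_w) \le X^{Nnd},
\]
so $H(z),H(z') \le X^{4nd}=Y^\gamma$ for large $X$. By Lemma~\ref{L:interpolation}, $x=\xi_w$.
\end{proof}

The next proof uses a theorem of Salberger \cite[Corollary~0.7]{Sal}. For $a_0,\ldots,a_3 \in \Q^\times$, the number of points of $\PP^3(\Q)$ of height $H \le B$ satisfying
\[
	\sum_{i=0}^3a_ix_i^n=0, \qquad a_0x_0^n+a_ix_i^n \ne 0 \quad (i=1,2,3)
\]
is $O_n(B^{3/\sqrt n}(\log B)^4+1)$, uniformly in the $a_i$. We need only the bound $O_n(B^{4/\sqrt n})$.

\begin{lemma}
\label{L:extension}
Suppose that $f$ is injective on $R_S^2$ and that $t \notin f(R_S^2)$. Then there exists $w$ such that $S_w$ is admissible, $f$ is injective on $R_{S_w}^2$, and $t \in f(R_{S_w}^2)$.
\end{lemma}

\begin{proof}
Let $C$ be as in Lemma~\ref{L:key}. Let $\mathcal B$ be the set of points of $\Q^2$ whose pair $(x,u)$ is $C$-ordinary and either satisfies $x+u^n=t$ or collides with another $C$-ordinary pair. In the first case, $n\,h(u) \le h(u)/L+O(1)$. In the second case, Lemma~\ref{L:powers} applies. So $\mathcal B$ is finite. Let $Z$ exceed the denominators of the coordinates $x$ and $y$ of all points of $\mathcal B$, and let $W$ be as in Lemma~\ref{L:key}. Then
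\begin{equation}
\label{E:old}
	\mathcal B \cap R_{S_w}^2 \subseteq R_S^2 \qquad \text{for all $w \in W$.}
\end{equation}

For $w \in W$, the element $g(\xi_w)$ is a unit of $R_{S_w}$, and $y:=(w/g(\xi_w)-e)/2^\ell$ lies in $R_{S_w}$ by Lemma~\ref{L:key}(i). Thus $t=\xi_w+w^n=f(\xi_w,y)$ lies in $f(R_{S_w}^2)$. It now suffices to show that injectivity fails for only $O(X^{1/2})$ of the $w$ in Lemma~\ref{L:key}(ii).

Take such a $w$, and let $(x,u)$ and $(x',u')$ describe a collision of $f$ on $R_{S_w}^2$. Since $n$ is odd, $x \ne x'$. By \eqref{E:dichotomy} and the choice of $w$, a point of $R_{S_w}^2$ whose first coordinate is not $\xi_w$ has a $C$-ordinary pair. By \eqref{E:old} and injectivity on $R_S^2$, the two pairs are not both $C$-ordinary. So we may assume that $x=\xi_w$ and that $(x',u')$ is $C$-ordinary. The collision reads
\begin{equation}
\label{E:diagonal}
	w^n-u^n+u'^{\,n}+(x'-t)=0.
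\end{equation}
Let $U=h(u:u':1)$. By \eqref{E:powers}, $U \le (5K/n)(n\log X+U/L+O(1))$, so $U \le 6K\log X$ for large $X$. Hence $H(w:u:u':1) \le X^{7K}$, and $H(x') \ll X^{1/8}$. This leaves $O(X^{1/4})$ possibilities for $x'$.

We have $x' \ne t$, since our hypothesis rules out nontrivial solutions of the Fermat equation of exponent $n>3K$. Also, the first term of \eqref{E:diagonal} cancels none of the other three:
\begin{itemize}
\item If $w^n=u^n$, then $x'+u'^{\,n}=t$, so $t \in f(R_S^2)$ by \eqref{E:old}, contrary to assumption.
\item We have $w^n+u'^{\,n} \ne 0$, since $w \equiv u' \equiv 1 \pmod 4$.
\item We have $w^n+x'-t \ne 0$, since $x' \ne \xi_w$.
\end{itemize}
By Salberger's theorem, each $x'$ allows only $O(X^{28K/\sqrt n})=O(X^{1/4})$ points $(w:u:u':1)$. Each such point determines $w$.
\end{proof}

By Lemmas \ref{L:start} and~\ref{L:extension}, we may apply Lemma~\ref{L:limit} to the admissible sets $S$ for which $f$ is injective on $R_S^2$. This proves Theorem~\ref{T:two}.

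\section{Proof of Theorem~\ref{T:three}}

The third variable lets us take the new primes to be values of linear forms. We can then prescribe their number, size, and residue classes, and this control replaces the $abc$-conjecture. We keep the general notation of Section~2, but choose new constants.

Let $M=\max(2500,\,M(\Q,\{0\},402))$, let $N=5M$, and let $m=52$. Choose positive multiples $c_1,\ldots,c_{2N}$ of $(2N+1)!$ such that $c$ lies in the set $\mathcal U_{2N}$ that Lemma~\ref{L:interpolation} attaches to $(\Q,\{0\},402)$. Let $n$ be a prime greater than every $c_j$; in particular, $n>4N+2>3m$. Let $J_1=\{1,\ldots,N\}$ and $J_2=\{N+1,\ldots,2N\}$, and define
\[
	g_i(x)=\prod_{j \in J_i}(1-c_jx), \qquad u=(4y+1)\,g_1(x_1)\,g_2(x_2), \qquad f=x_1+u^mx_2+u^n.
\]
In this section, a set $S$ is \defi{admissible} if it is a finite set of primes greater than $n$, none of which is $1$ modulo $n$. For such $S$, the map $(x_1,x_2,y) \mapsto (x_1,x_2,u)$ identifies $R_S^3$ with
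\[
	V_S:=\{(x_1,x_2,u) \in R_S^3 : u \equiv 1 \!\!\pmod 4, \;\; u \in g_1(x_1)g_2(x_2)R_S\}.
\]
We regard $f$ as a function on $V_S$.

\begin{lemma}
\label{L:Liouville}
The function $f$ is injective on $V_\emptyset$. If $S$ is admissible and $(x_1,x_2,u)$ and $(x_1',x_2',u')$ form a collision of $f$ on $V_S$, then $U:=\max(h(u),h(u'))$ satisfies
\[
	mU \le h(x_1)+h(x_2)+h(x_1')+h(x_2')+O(1),
\]
with an implied constant independent of $S$.
\end{lemma}

\begin{proof}
A collision satisfies
\begin{equation}
\label{E:collision}
	u^n-u'^{\,n}=x_1'-x_1+u'^{\,m}x_2'-u^mx_2.
\end{equation}
On $V_\emptyset$ we have $|x_i| \le |u|/3$. If $u=u'$, then $x_1'-x_1$ is a multiple of $u$ of absolute value less than $|u|$, so the two points coincide. If $u \ne u'$, we may assume that $|u| \ge |u'|+2$. Then the left side of \eqref{E:collision} has absolute value at least $2|u|^{n-1}$, and the right side at most $\frac43|u|^{m+1}$. So there are no collisions on $V_\emptyset$.

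Now let $S$ be admissible. If $u=u'$, then $x_2 \ne x_2'$ and $u^m=(x_1'-x_1)/(x_2-x_2')$, which gives the bound. Otherwise, write $u=ra/s$ and $u'=rb/s$ with $r,s>0$ and $\gcd(a,b)=\gcd(r,s)=1$, and let $B=\max(|a|,|b|)$. The prime factors of $s$ lie in $S$. Each prime factor of $\Psi:=(a^n-b^n)/(a-b)$ equals $n$ or is $1$ modulo $n$, so $\Psi$ is prime to $s$. Also, $\Psi \gg B^{n-1}$, because $\Psi$ is a positive definite form in $a$ and $b$. So the numerator of $u^n-u'^{\,n}$ has absolute value $\gg (rB)^{n-1}$, and its denominator is at least $s^n/(2B)$. Hence
\[
	h(u^n-u'^{\,n}) \ge (n-1)\log\max(rB,s)-O(1) \ge (n-1)U-O(1).
\]
The right side of \eqref{E:collision} has height at most $2mU+\sum_i(h(x_i)+h(x_i'))+O(1)$, and $n-1-2m \ge m$.
\end{proof}

The point of the next lemma is that it is uniform in the primes.

\begin{lemma}
\label{L:Thue}
Let $z,z' \in \Q$, with $h(z)$ sufficiently large in terms of $c$. Suppose that there are distinct primes $p_1,\ldots,p_{2500}$ and elements $\alpha_i,\alpha_i' \in \{c_1,\ldots,c_{2N}\}$ such that
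\[
	v_{p_i}(z-\alpha_i)\log p_i \ge h(z)/2, \qquad v_{p_i}(z'-\alpha'_i)\log p_i \ge h(z')/8
\]
for all $i$. Then $h(z') \le 200\,h(z)$.
\end{lemma}

\begin{proof}
Write $h=h(z)$ and $h'=h(z')$, and suppose that $h'>200h$. Let $r=\lceil h'/h\rceil$, so that $r>200$ and $h' \le rh \le 2h'$. Implied constants will depend only on $c$. We seek $P \in \Z[T,T']$, of degree less than $100r$ in $T$ and less than $50$ in $T'$, such that $(T-\alpha_i)^r$ divides $P(T,\alpha_i')$ for all $i$. This amounts to $2500r$ linear equations in $5000r$ unknowns, with integer coefficients of size $\exp(O(r))$. By Siegel's lemma, there is a nonzero solution $P$ with coefficients of size $\exp(O(r))$.

The polynomial $P(T,z')$ is nonzero. Otherwise $z'$ would be a root of a nonzero integer polynomial with coefficients of size $\exp(O(r))$, so $h'=O(r)=O(h'/h)$, which is impossible for large $h$. Let $s$ be the order of vanishing of $P(T,z')$ at $z$. Among the $50$ coefficients of $P$ as a polynomial in $T'$, choose a maximal subset that is linearly independent over $\Q$. Its Wronskian is a nonzero element of $\Z[T]$ with coefficients of size $\exp(O(r))$. Since $P(T,z')$ is a nonzero linear combination of the chosen polynomials, the Wronskian vanishes at $z$ to order at least $s-49$. By Gauss's lemma, $(s-49)h \le O(r)$. So $s \le r/2$ if $h$ is large.

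Let $P_1=(1/s!)\,\partial^sP/\partial T^s$. Then $P_1(z,z') \ne 0$, the coefficients of $P_1$ are integers of size $\exp(O(r))$, and $P_1$ lies in the ideal $((T-\alpha_i)^{r-s},\,T'-\alpha_i')$ of $\Z[T,T']$. Therefore
\[
	v_{p_i}(P_1(z,z'))\log p_i \ge \min(rh/4,\,h'/8)=h'/8
\]
for each $i$. Comparing with the size of the numerator of $P_1(z,z')$ gives
\[
	2500\,h'/8 \le 100rh+50h'+O(r) \le 250h'+O(h'/h),
\]
which is false for large $h$.
\end{proof}

From now on, fix an admissible $S$ and an element $t \in R_S$. Implied constants may depend on $f$, $S$, and $t$, but not on $X$.

We use the theorem of Green and Tao \cite{GT10} on linear equations in primes, which was made unconditional by \cite{GT12,GTZ}, in the following form. Let $\psi_1,\ldots,\psi_r \colon \Z^2 \to \Z$ be affine-linear forms whose linear parts are pairwise linearly independent and are positive on a closed square $\Omega$. Suppose that no prime divides $\prod_j\psi_j(v)$ for all $v \in \Z^2$. Then for large $X$, there are $\gg X^2/(\log X)^r$ points $v \in X\Omega \cap \Z^2$ at which all the $\psi_j$ are prime.

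\begin{lemma}
\label{L:primes}
For large $X$, there are at least $X^{3/2}$ pairs $(\xi_1,\xi_2) \in \Q^2$ with $\xi_1+\xi_2=t-1$ for which there exist distinct primes $p_0,\ldots,p_{2N}$ satisfying:
\begin{enumerate}
\item[(i)] The set $S':=S \cup \{p_0,\ldots,p_{2N}\}$ is admissible, $\xi_i \in R_{S'}$, and $g_i(\xi_i) \in R_{S'}^\times$.
\item[(ii)] If $j \in J_i$, then $v_{p_j}(1/\xi_i-c_j)>0$.
\item[(iii)] Each $h(\xi_i)$ and each $\log p_j$ is $\log X+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi_2=a/b$ and $\xi_1=t-1-a/b$. Let $\lambda_0=b$, and let $\lambda_j=b(1-c_j\xi_i)$ for $j \in J_i$. These are linear forms in $(a,b)$ over $R_S$, each nonzero modulo every $p \notin S$. If two were proportional, then $t-1$ would be $1/c_j+1/c_{j'}$ for some $j$ and $j'$. That number lies in $(0,1)$, and its denominator has only prime factors less than $n$, so it is not in $R_S$. Thus the forms are pairwise independent.

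For each $p \notin S$, some point of $\F_p^2$ is a zero of no $\lambda_j$. Indeed, if $p \le 2N+1$, then each $\lambda_j$ reduces to $b$, and if $p>2N+1$, then $2N+1$ lines cannot cover $\F_p^2$.

Choose $v_0 \in \Z^2$ at which no $\lambda_j$ vanishes. Let $\epsilon_j \in R_S^\times$ have the same sign as $\lambda_j(v_0)$ and the same valuation at each prime of $S$. Let $Q$ be a product of powers of primes of $S$ such that the coefficients of each $Q\lambda_j/\epsilon_j$ are integers divisible by all primes of $S$. Then $\lambda_j/\epsilon_j$ takes integer values prime to $S$ on $v_0+Q\Z^2$. Since $4N+2$ affine lines cannot cover $\F_n^2$, there exists $v_1 \in v_0+Q\Z^2$ at which no $\lambda_j/\epsilon_j$ is $0$ or $1$ modulo $n$. The Green--Tao theorem now applies to the forms
\[
	\psi_j(v)=\lambda_j(v_1+nQv)/\epsilon_j
\]
and a small square $\Omega$ centered at $v_0$. Among the resulting $v$, discard the $O(X)$ at which two of the $\psi_j$ agree.

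For the others, let $(a,b)=v_1+nQv$ and $p_j=\psi_j(v) \asymp X$. Then $b=\epsilon_0p_0$, and $1-c_j\xi_i=\epsilon_jp_j/(\epsilon_0p_0)$ for $j \in J_i$. This gives (i) and (ii). The number $\gcd(a,b)$ divides the integers $\epsilon_0p_0$ and $\epsilon_{2N}p_{2N}$, so it is $O(1)$. This gives (iii), and shows that each $\xi_2$ arises from only $O(1)$ points $v$.
\end{proof}

Call $p_0,\ldots,p_{2N}$ the \defi{new} primes. For the primes in $S$, we use Ridout's extension of Roth's theorem \cite{Rid}, \cite[Theorem~6.2.3]{BG}: given $\alpha_v \in \Q$ for each $v \in S \cup \{\infty\}$, we have $\prod_v\min(1,|z-\alpha_v|_v) \gg H(z)^{-5/2}$ for all $z \in \Q$ different from the $\alpha_v$.

\begin{lemma}
\label{L:key three}
There exists $C>0$ such that the following holds for all large $X$ and all $\xi_1,\xi_2,S'$ as in Lemma~\ref{L:primes}. If $x \in R_{S'}$ and $0 \ne u \in g_i(x)R_{S'}$, then $h(x) \le h(u)+C$ or $x=\xi_i$.
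\end{lemma}

\begin{proof}
Suppose that $h(x)>h(u)+C$. Write $x=a/b$ in lowest terms, and let $z'=1/x$. For $j \in J_i$, let $F_j=b-c_ja$, which is odd and hence nonzero. At each $v \in S \cup \{\infty\}$, we have
\[
	|F_j|_v \gg \max(|a|_v,|b|_v)\min(1,|z'-c_j|_v),
\]
and the minimum is $\gg 1$ for all but at most one $j$. So Ridout's theorem shows that the prime-to-$S$ part of $\prod_j|F_j|$ is at least $H(x)^{N-3}$, if $C$ is large. Its prime-to-$S'$ part is at most $H(u) \le H(x)$. Hence the numbers $\mu_j:=\sum_{p \text{ new}}v_p(F_j)\log p$ have sum at least $(N-4)h(x)$. Each is at most $h(x)+O(1)$. So if $C$ is large, then $\mu_j \ge h(x)/2$ for all but at most $8$ indices.

Each new prime exceeds all the $c_j$, so it divides at most one $F_j$. Thus at most $(2N+1)/5$ of the $F_j$ have five or more new prime factors. So for at least $N-8-(2N+1)/5 \ge 2M+1$ indices $j' \in J_i$, we can choose a new prime $p$ with
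\[
	v_p(z'-c_{j'})\log p=v_p(F_{j'})\log p \ge h(x)/8.
\]
The chosen primes are distinct. For some $i' \in \{1,2\}$, at least $M$ of them have the form $p_j$ with $j \in J_{i'}$. Let $z=1/\xi_{i'}$. For these primes, Lemma~\ref{L:primes} gives $v_{p_j}(z-c_j)\log p_j \ge h(z)/2$ when $X$ is large. By Lemma~\ref{L:Thue}, $h(z') \le 200\,h(z) \le 201\log X$. Now Lemma~\ref{L:interpolation} with $Y=X^{1/2}$ gives $z=z'$. Hence $c_j \equiv c_{j'} \pmod{p_j}$ for some $j \in J_{i'}$ and $j' \in J_i$. This forces $j=j'$, so $i'=i$ and $x=\xi_i$.
\end{proof}

\begin{lemma}
\label{L:extension three}
Suppose that $f$ is injective on $V_S$ and that $t \notin f(V_S)$. Then for large $X$, some $S'$ in Lemma~\ref{L:primes} is such that $f$ is injective on $V_{S'}$ and $t \in f(V_{S'})$.
\end{lemma}

\begin{proof}
For every choice in Lemma~\ref{L:primes}, the point $(\xi_1,\xi_2,1)$ lies in $V_{S'}$ and maps to $t$. Also, a point of $V_{S'}$ whose coordinates have height $O(1)$ lies in $V_S$ when $X$ is large: its coordinate $y$ has height $O(1)$ too, while the new primes are $\gg X$.

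Define the \defi{type} $(\tau_1,\tau_2)$ of a point $P=(x_1,x_2,u)$ of $V_{S'}$ by setting $\tau_i=1$ if $x_i=\xi_i$, and $\tau_i=0$ otherwise. If $\tau_i=0$, then $h(x_i) \le h(u)+C$ by Lemma~\ref{L:key three}. We have $f(P)=\kappa(P)\xi_2+\rho(P)$, where
\[
	\kappa(P)=\tau_2u^m-\tau_1, \qquad \rho(P)=\tau_1(t-1)+(1-\tau_1)x_1+(1-\tau_2)u^mx_2+u^n.
\]

Suppose that $P$ and $P'$ form a collision. Lemma~\ref{L:Liouville} gives $52U \le 4U+4\log X+O(1)$. So $u$, $u'$, and the coordinates $x_i$ and $x'_i$ different from $\xi_i$ all have $H \ll X^{1/12}$. If $\kappa(P) \ne \kappa(P')$, then
\[
	\xi_2=\frac{\rho(P')-\rho(P)}{\kappa(P)-\kappa(P')}
\]
is determined by the two types and at most six rational numbers with $H \ll X^{1/12}$. This confines $\xi_2$ to a set of $O(X)$ values. By Lemma~\ref{L:primes}, we can choose $\xi_2$ outside that set. Then every collision has $\kappa(P)=\kappa(P')$. Since $\kappa(P) \equiv \tau_2-\tau_1 \pmod 4$, only the following cases remain.

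If both types are $(0,0)$, then Lemma~\ref{L:Liouville} gives $52U \le 4U+O(1)$. So $P$ and $P'$ have bounded height and lie in $V_S$, contradicting injectivity there.

If both types are $(1,0)$, replace the first coordinate of each point by $0$. Since $g_1(0)=1$, this gives a collision on $V_{S'}$ in which both types are $(0,0)$, which we have just excluded.

If both types are $(0,1)$, or both are $(1,1)$, then $u^m=u'^{\,m}$. Since $u \equiv u' \equiv 1 \pmod 4$, we get $u=u'$. Also $x_2=x_2'$, so $x_1=x_1'$, and $P=P'$.

Finally, if $P$ has type $(1,1)$ and $P'$ has type $(0,0)$, then $u^m=1$, so $u=1$ and $f(P')=f(P)=t$. This gives $n\,h(u') \le (m+2)h(u')+O(1)$. So $P'$ has bounded height and lies in $V_S$, contradicting $t \notin f(V_S)$.
\end{proof}

By Lemmas \ref{L:Liouville} and~\ref{L:extension three}, we may apply Lemma~\ref{L:limit} to the admissible sets $S$ for which $f$ is injective on $R_S^3$, starting from the empty set. This proves Theorem~\ref{T:three}.

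\begin{thebibliography}{EMPS16}

\bibitem[Bom82]{Bom} E.~Bombieri, \emph{On the Thue--Siegel--Dyson theorem}, Acta Math. \textbf{148} (1982), 255--296.

\bibitem[BG06]{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[Bre21]{Bre} G.~Bresciani, \emph{A higher dimensional Hilbert irreducibility theorem}, arXiv:2101.01090.

\bibitem[Cor99]{Cor} G.~Cornelissen, \emph{Stockage diophantien et hypoth\`ese $abc$ g\'en\'eralis\'ee}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{328} (1999), 3--8.

\bibitem[EMPS16]{EMPS} K.~Eisentr\"ager, R.~Miller, J.~Park, and A.~Shlapentokh, \emph{As easy as $\Q$: Hilbert's tenth problem for subrings of the rationals and number fields}, arXiv:1601.07158.

\bibitem[GT10]{GT10} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem[GT12]{GT12} B.~Green and T.~Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. (2) \textbf{175} (2012), 541--566.

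\bibitem[GTZ12]{GTZ} B.~Green, T.~Tao, and T.~Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. (2) \textbf{176} (2012), 1231--1372.

\bibitem[Ope26a]{OAIa} OpenAI, \emph{The $abc$ conjecture}, preprint, December 11, 2026.

\bibitem[Ope26b]{OAIb} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 11, 2026.

\bibitem[Pas20]{Pas} H.~Pasten, \emph{Bivariate polynomial injections and elliptic curves}, Selecta Math. (N.S.) \textbf{26} (2020), article 22.

\bibitem[Poo03]{Poo03} B.~Poonen, \emph{Hilbert's tenth problem and Mazur's conjecture for large subrings of $\Q$}, J. Amer. Math. Soc. \textbf{16} (2003), 981--990.

\bibitem[Poo10]{Poo10} B.~Poonen, \emph{Multivariable polynomial injections on rational numbers}, Acta Arith. \textbf{145} (2010), 123--127.

\bibitem[Rid58]{Rid} D.~Ridout, \emph{The $p$-adic generalization of the Thue--Siegel--Roth theorem}, Mathematika \textbf{5} (1958), 40--48.

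\bibitem[Sal23]{Sal} P.~Salberger, \emph{Counting rational points on projective varieties}, Proc. Lond. Math. Soc. (3) \textbf{126} (2023), 1092--1133.

\bibitem[Tao19]{Tao} T.~Tao, \emph{Ruling out polynomial bijections over the rationals via Bombieri--Lang?}, blog post, June 2019.

\end{thebibliography}

\end{document}
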